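# Long-lived fragmented states of definite angular momentum far above the collapse threshold of attractive 3D condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped attractive condensate in three dimensions collapses when its particle number $N$ exceeds a critical value $N_{cr}$. Calculations with four orbitals have suggested that fragmented states of definite angular momentum $L$ can avoid this fate. We construct such states in the full many-body Hilbert space, for arbitrarily large ratios $N/N_{cr}$, and prove lower bounds on their lifetime. Every block $(L,M)$ contains a fragmented state that survives for a prescribed time $\tau$, which may be exponentially long. Once $L/N\geq C(N/N_{cr})\ln(N\tau)$, its energy does not exceed that of the ideal-gas yrast line. Conversely, every uncollapsed state near that line obeys $N/N_{cr}\leq C(1+L/N)$. The number of bosons that can be held therefore grows linearly with the angular momentum per particle, up to a logarithm. We also prove exponentially long stability of the corresponding Gross-Pitaevskii solutions.

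## I. Introduction

An attractive Bose-Einstein condensate in a three-dimensional trap is at best metastable. Gross-Pitaevskii (GP) theory predicts an energy barrier against collapse only below a critical particle number $N_{cr}$ [1]. Nevertheless, remnants with more than $N_{cr}$ atoms have been observed [2]. They were interpreted as several repeatedly colliding solitary waves [2,3]. Vortices raise the critical number in axially symmetric calculations [4], but they can split and then collapse [5]. Fragmentation raises it within multi-orbital mean-field theory [6].

Tsatsos, Streltsov, Alon and Cederbaum [7] took this question to the many-body (MB) level. They diagonalized the Hamiltonian over one $s$ and three $p$ orbitals of variable width, for up to 120 bosons. They found overcritical fragmented states, both among the excited states with $L=0$ and among the lowest states with $L>0$. They concluded that any coupling can be stabilized by a suitable $L$. Their basis, however, allows only $L\leq N$. Their criterion is a local minimum of the energy as a function of two widths, which neither controls decay into the omitted orbitals nor gives a lifetime.

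Other results do not close this gap. At weak attraction, the lowest state of given $L$ (the yrast state) carries its angular momentum in the center of mass [8]. Rotating the trap was found not to postpone the collapse of the ground state [9]. Laughlin states do not feel a contact force [8], but need $L\geq N(N-1)$. Stable GP states of prescribed angular momentum have been constructed in steeper traps, for small mass [10]. Recent work also treats mean-field ground states of rotating attractive gases [11] and stabilization by three-body repulsion [12]. We know of no earlier lifetime bound for overcritical MB states of definite angular momentum.

Here we prove that such states exist at arbitrarily overcritical coupling, with no orbital truncation, and we determine how much angular momentum they need up to a logarithm. The idea of sharing the atoms among subcritical solitary waves comes from Refs. [2,3]. We place the fragments on orbits that never meet, describe each by a correlated MB state, and then restore the rotational symmetry. The tools are Agmon estimates [13], a splitting of the particles into two groups in the spirit of Lévy-Leblond [14], and the method of almost conserved local quantities of Martel, Merle and Tsai [15].

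Section II introduces the model and the treatment of angular momentum and fragmentation. Section III contains the main theorem. Section IV gives the converse bound and the mean-field counterpart, and Sec. V concludes. Two longer proofs are placed in the appendices.

## II. Theory

### A. Model and basic definitions

We set $\hbar=m=\omega=1$, denote the strength of the attraction by $g>0$, and put $\lambda=gN$. The Hamiltonian is

$$H=H_0-W,\qquad H_0=\sum_{j=1}^N h_j,\qquad h=\tfrac12(-\nabla^2+r^2),\qquad W=g\sum_{i<j}w(\mathbf r_i-\mathbf r_j).\tag{1}$$

Without a truncation, an attractive delta function does not define a Hamiltonian in three dimensions. We therefore give the force a range $\varepsilon\leq1$. Fix a smooth radial $f\geq0$ with $\int f=1$, supported in $r\leq1/2$, and set

$$w=f_\varepsilon*f_\varepsilon,\qquad f_\varepsilon=\varepsilon^{-3}f(\cdot/\varepsilon).$$

Then $\int w=1$, $w$ vanishes for $r\geq\varepsilon$, and $0\leq w\leq w(0)=\|f\|^2\varepsilon^{-3}$. Norms without a subscript are $L^2$ norms. The smeared density $X$ of a configuration determines $W$:

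$$X=\frac1N\sum_jf_\varepsilon(\cdot-\mathbf r_j),\qquad P=\|X\|^2,\qquad W=\frac{gN^2}{2}P-\frac{gN}{2}w(0).\tag{2}$$

A cloud that has collapsed to size $\varepsilon$ has $W/N\sim\lambda\varepsilon^{-3}$. We call a state *uncollapsed* if $W/N$ is bounded by a constant independent of $\lambda$ and $\varepsilon$.

To define the GP threshold, let

$$q(p)=\inf\{\langle u,hu\rangle:\ \|u\|=1,\ \|u\|_4^4\geq p\},\qquad \lambda_{cr}=2\sup_{0<p_0<p_1}\frac{q(p_1)-q(p_0)}{p_1-p_0}.\tag{3}$$

The function $q$ is nondecreasing, equals $3/2$ for small $p$, and is unbounded by the Sobolev inequality. Dilations give $q(s^3p)\leq s^2q(p)$ for $s\geq1$. Hence $q$ is Lipschitz and $0<\lambda_{cr}<\infty$. The GP landscape $q(p)-\lambda p/2$ has a barrier for $\lambda<\lambda_{cr}$ and none for $\lambda>\lambda_{cr}$. We put $N_{cr}=\lambda_{cr}/g$.

In the frame rotating at the trap frequency, the one-body Hamiltonian is

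$$A=h-l_z=\tfrac12(\mathbf p-\mathbf e_z\times\mathbf r)^2+\tfrac12z^2\ \geq\ \tfrac32 .$$

For $\mathbf a$ in the plane $z=0$, it commutes with the magnetic translation

$$(T_{\mathbf a}u)(\mathbf r)=e^{i(\mathbf e_z\times\mathbf a)\cdot\mathbf r}u(\mathbf r-\mathbf a).$$

Consequently $H-L_z$ commutes with $T_{\mathbf a}$ applied to all particles.

For $K$ fragments we take centers $\mathbf a_1,\dots,\mathbf a_K$ from a centered square array in this plane, with spacing $d$ and $\lceil\sqrt K\rceil$ sites per side. Then

$$|\mathbf a_k-\mathbf a_l|\geq d\quad(k\neq l),\qquad |\mathbf a_k|^2\leq Kd^2/2.\tag{4}$$

For $d\geq8$, let $\chi$ be a smooth radial cutoff with $0\leq\chi\leq1$. It equals one for $r\leq d/8$, is supported in $r<d/4$, and has first and second derivatives bounded uniformly in $d$.

### B. States of definite angular momentum

The center of mass $\mathbf R=N^{-1/2}\sum_j\mathbf r_j$ separates. We have $H=h_{\mathbf R}+H_{int}$ with $H_{int}=H_{0,int}-W$, and $\mathbf L=\mathbf l_{\mathbf R}+\mathbf J$. Every bosonic state has an orthogonal decomposition

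$$\Psi=\sum_\alpha\varphi_\nu(\mathbf R)\,\psi_\alpha,\qquad\alpha=(\nu,J,M').\tag{5}$$

Here $\varphi_\nu$ runs over a joint eigenbasis of $h_{\mathbf R}$ and $l_{\mathbf R,z}$, and $\psi_\alpha$ has internal quantum numbers $J,M'$.

On the term $\alpha$, the operator $H-L_z$ acts as $H_{int}+A_\nu-M'$, with a number $A_\nu\geq3/2$. Also $H_{0,int}\geq J$ on this term, because an oscillator state of angular momentum $J$ contains at least $J$ quanta.

We use two elementary operations.

*Selection.* Suppose three nonnegative quantities have means at most $x_1,x_2,x_3>0$ with respect to the weights $\|\psi_\alpha\|^2$. Then on some nonzero term they are simultaneously at most $3x_1,3x_2,3x_3$. Indeed, their sum after division by the $x_i$ has mean at most 3.

*Recoupling.* A normalized internal state $\psi$ with quantum numbers $J,M'$ generates a multiplet $\psi_{-J},\dots,\psi_J$. Given any $(L,M)$, put $l=|L-J|$ and

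$$\Psi_{LM}=\sum_m\langle l,m;J,M-m|L,M\rangle\,\xi_{lm}(\mathbf R)\,\psi_{M-m},\qquad \xi_{lm}\propto R^lY_{lm}e^{-R^2/2}.\tag{6}$$

The triangle condition holds, so $\Psi_{LM}$ is a normalized bosonic state with quantum numbers $L,M$. Its center-of-mass energy is $3/2+l$. Every rotation-invariant internal operator has the same expectation value in $\Psi_{LM}$ as in $\psi$.

### C. Natural occupations of clustered states

Fix integers $n_1,\dots,n_K\geq2$ with sum $N$. Let $\mathcal C$ be the set of configurations that split into groups of these sizes, with all distances below $d/2$ inside a group and above $d/2$ between groups. This set is invariant under permutations, translations and rotations. Hence the operations (5) and (6) preserve the property of vanishing outside $\mathcal C$.

**Lemma 1.** *Suppose no two $n_k$ differ by exactly one. If a normalized bosonic state vanishes outside $\mathcal C$, then all its natural occupations are at most $\max_kn_k$.*

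*Proof.* Remove particle $j$ from a configuration in $\mathcal C$. Let $B_j$ be the set of positions at which it can be reinserted so as to return to $\mathcal C$.

The particle must rejoin its own group. If it could join two different groups, comparison of the two lists of sizes would show that these groups have equal size after the removal. Two of the $n_k$ would then differ by one.

So if $j$ belongs to group $k$, then $B_j$ lies in the set of points closer than $d/2$ to group $k$ and farther than $d/2$ from all other groups. These sets are disjoint for different $k$.

Let $\gamma$ be the one-body density matrix and $\|u\|=1$. The Schwarz inequality in the first variable, followed by symmetrization, gives

$$\langle u,\gamma u\rangle\leq\int|\Psi|^2\sum_j\int_{B_j}|u|^2\leq\max_kn_k.\qquad\blacksquare$$

## III. Many-body results

### A. Long-lived states in every block

**Theorem 1.** *Fix $0<\kappa<\lambda_{cr}$. There are constants $b,c,C>0$, depending only on $\kappa$ and $f$, with the following property. Suppose that*

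$$\varepsilon\leq c,\qquad N=n_1+\dots+n_K,\qquad C\varepsilon^{-3}\leq n_k\leq\kappa/g,\qquad d^2\geq C\ln N .$$

*Put $n=\min_kn_k$ and*

$$L_*=2NKd^2,\qquad\delta=CN\big(e^{-cd^2}+e^{-cn\varepsilon^{5/2}}\big).$$

*Then for all integers $L\geq0$ and $|M|\leq L$ there are a normalized bosonic state $\Psi$ with quantum numbers $L,M$ and a real number $E$ such that*

$$\|(H-E)\Psi\|\leq\delta,\qquad\|\mathbf 1(W>bN)\Psi\|\leq\delta,\qquad E\leq\tfrac32N+\max(L,\,2L_*-L).\tag{7}$$

*If no two $n_k$ differ by exactly one, all natural occupations of $\Psi$ are at most $\max_kn_k$.*

Thus $K$ fragments can hold any fixed fraction of $KN_{cr}$ bosons. For $L\geq L_*$, the energy $E$ is at most $3N/2+L$, which is the yrast energy of the ideal gas. The case $L=0$ gives a full-space counterpart of the excited states found in Ref. [7].

By Duhamel's formula, $\|e^{-iHt}\Psi-e^{-iEt}\Psi\|\leq|t|\delta$. Under the exact evolution we therefore have

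$$|\langle\Psi,e^{-iHt}\Psi\rangle|^2\geq1-t^2\delta^2,\qquad\mathrm{Prob}_t(W>bN)\leq(1+|t|)^2\delta^2.\tag{8}$$

**Corollary 1.** *There are constants $B,c,C$, depending only on $f$, with the following property. Let $\varepsilon\leq c$ and $N_{cr}\varepsilon^3\geq C$. Let $N\geq N_{cr}$ and $\tau\geq1$ satisfy $\ln(N\tau)\leq cN_{cr}\varepsilon^{5/2}$. Then every block $(L,M)$ contains a state whose natural occupations are at most $N_{cr}/2$ and which, for all $|t|\leq\tau$, has survival probability at least $1-N^{-2}$ and $\langle W\rangle_t\leq BN$. Its energy is at most $3N/2+L+1$ whenever*

$$\frac LN\geq C\,\frac N{N_{cr}}\,\ln(N\tau).\tag{9}$$

*Proof.* Take $\kappa=\lambda_{cr}/2$ and an odd $K$ between $4N/N_{cr}$ and $6N/N_{cr}$. Since $K$ is odd, $N$ is a sum of $K$ integers that have the parity of $N$ and lie within 2 of $N/K$. They lie between $N_{cr}/7$ and $N_{cr}/2$, and no two differ by one.

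Choose $d^2$ to be a large multiple of $\ln(N\tau)$, so that $\delta\leq1/(2N\tau)$. The hypotheses give $gw(0)\leq1$, hence $W\leq N^2/2$. Now apply Eqs. (7) and (8). $\blacksquare$

The conditions on $\varepsilon$ allow the contact limit $\varepsilon=N_{cr}^{-\beta}$ with $0<\beta<1/3$. In that limit both $N/N_{cr}$ and $\tau$ may be exponentially large in $N_{cr}^{1-5\beta/2}$. The angular momentum in Eq. (9) is smaller than that of the Laughlin state by a factor of order $N_{cr}/\ln(N\tau)$.

### B. A single fragment

The building block is the following state, constructed in Appendix A.

**Lemma 2.** *Fix $0<\kappa<\lambda_{cr}$. There are $b,c,C>0$ such that, for $\varepsilon\leq c$ and $C\varepsilon^{-3}\leq n\leq\kappa/g$, the following holds. There are a number $E_n\leq3n/2$ and a real, normalized, rotation-invariant state $\Phi$ of $n$ bosons with*

$$\|(H-E_n)\Phi\|+\|\mathbf 1(W>bn)\Phi\|\leq Ce^{-cn\varepsilon^{5/2}},\tag{10}$$

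$$\int e^{r_1^2/2}\big[(1+r_1^2)\Phi^2+|\nabla_1\Phi|^2\big]\leq C.\tag{11}$$

We confine the fragment by setting $\Phi^c=\Phi\prod_j\chi(\mathbf r_j)$. By Eq. (11), $\|\Phi-\Phi^c\|^2\leq Cne^{-d^2/128}$, so $\|\Phi^c\|\geq1/2$ when $d^2\geq C\ln N$. The commutator of $H$ with the cutoff is

$$-\sum_j\Big(\prod_{i\neq j}\chi(\mathbf r_i)\Big)\Big[\nabla\chi(\mathbf r_j)\cdot\nabla_j+\tfrac12\nabla^2\chi(\mathbf r_j)\Big].$$

Its $j$-th term is supported in $r_j\geq d/8$. By Eq. (11), its action on $\Phi$ has norm at most $Cne^{-d^2/256}$.

After normalization, $\Phi^c$ therefore satisfies Eq. (10) with an additional term $Cne^{-cd^2}$ on the right. It is real and rotation invariant, and $\langle h_j\rangle\leq C$ in it.

### C. Orbiting fragments

We now prove Theorem 1. Let $\Phi_k^c$ be the normalized confined state of $n_k$ bosons. Let $\Psi_0$ be the normalized symmetrization of

$$\bigotimes_{k=1}^K T_{\mathbf a_k}^{\otimes n_k}\Phi_k^c .$$

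Particles of different fragments are more than $d/2>\varepsilon$ apart. Hence the fragments do not interact, and $\Psi_0$ vanishes outside $\mathcal C$. The $N!/\prod_kn_k!$ distinct terms of the symmetrization have disjoint supports. Since $H-L_z$ is local, norms can be computed on a single term.

Magnetic translations commute with $H-L_z$, and $L_z\Phi_k^c=0$. With $E_0=\sum_kE_{n_k}\leq3N/2$, we obtain

$$\|(H-L_z-E_0)\Psi_0\|\leq\delta_0,\qquad\|\mathbf 1(W>bN)\Psi_0\|\leq\delta_0,\tag{12}$$

where $\delta_0=CN(e^{-cd^2}+e^{-cn\varepsilon^{5/2}})$. The second bound holds because $W>bN$ forces some fragment to have attraction energy above $bn_k$.

Translating a real, rotation-invariant fragment adds $|\mathbf a_k|^2$ to each $\langle h_j\rangle$. By Eq. (4),

$$\langle\Psi_0,H_0\Psi_0\rangle\leq N(Kd^2/2+C)\leq L_*/3.\tag{13}$$

Decompose $\Psi_0$ as in Eq. (5), and put $E_\alpha=E_0+M'-A_\nu$. Equations (12) and (13) give

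$$\sum_\alpha\|(H_{int}-E_\alpha)\psi_\alpha\|^2\leq\delta_0^2,\qquad\sum_\alpha\|\mathbf 1(W>bN)\psi_\alpha\|^2\leq\delta_0^2,\qquad\sum_\alpha J\|\psi_\alpha\|^2\leq L_*/3.$$

Selection yields a normalized internal state with $J\leq L_*$ for which both errors are at most $\sqrt3\,\delta_0$.

Recouple this state to $(L,M)$ by Eq. (6). The errors are unchanged, and the approximate eigenvalue becomes

$$E=E_\alpha+\tfrac32+|L-J|\leq\tfrac32N+J+|L-J|=\tfrac32N+\max(L,2J-L).$$

This proves Eq. (7). The state still vanishes outside $\mathcal C$, so Lemma 1 bounds its natural occupations. $\blacksquare$

## IV. Angular momentum and collapse: many-body and mean-field bounds

### A. Many-body upper bound

The linear dependence on $N/N_{cr}$ in Eq. (9) cannot be improved by any other choice of states.

**Theorem 2.** *Let $gw(0)\leq1$ and $B\geq1$. Suppose a normalized state of definite $L,M$ has $\langle H\rangle\leq L+BN$ and $\langle W\rangle\leq BN$. Then, with an absolute constant $C$,*

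$$\lambda\leq CB^{3/2}\,(B+L/N).\tag{14}$$

*Proof.* Both expectation values are constant on a multiplet, so we may take $M=L$. Put $\ell=L/N$. Then $\langle A_1\rangle\leq2B$ and $\langle h_1\rangle\leq2B+\ell$. It follows that $\langle z_1^2\rangle\leq4B$ and $\langle x_1^2+y_1^2\rangle\leq2(2B+\ell)$.

Let $\rho$ be the one-body density, normalized to one. By Markov's inequality, at least half of $\rho$ lies in the cylinder $z^2\leq16B$, $x^2+y^2\leq8(2B+\ell)$. At least half of $f_\varepsilon*\rho$ then lies in a slightly larger cylinder, of volume $V\leq C\sqrt B\,(B+\ell)$. The Jensen and Schwarz inequalities give

$$\langle P\rangle\geq\|f_\varepsilon*\rho\|^2\geq\frac1{4V}.$$

On the other hand, Eq. (2) gives $\lambda\langle P\rangle\leq2B+1$. $\blacksquare$

### B. Mean-field stability

The factor $\ln N$ in Eq. (9) comes from requiring the entire $N$-body wave function to survive. It is absent in mean-field theory, where we can also take a true contact force, denoted by $\varepsilon=0$.

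In the rotating frame, consider

$$i\partial_tu=Au-\kappa\,(w*|u|^2)\,u.\tag{15}$$

A solution with $\|u\|^2=K$ describes the coupling $\lambda=\kappa K$. For small $\kappa$, let $\phi$ be the real, radial, normalized solution of $h\phi-\kappa(w*\phi^2)\phi=\mu\phi$ close to the Gaussian. Define

$$\phi_c=\frac{\chi\phi}{\|\chi\phi\|},\qquad U_\theta=\sum_{k=1}^Ke^{i\theta_k}T_{\mathbf a_k}\phi_c,\qquad\|v\|_A^2=\langle v,Av\rangle .$$

**Theorem 3.** *There are $\kappa_0,\varepsilon_0,c,C>0$ with the following property. Let $\kappa_0/2\leq\kappa\leq\kappa_0$, $0\leq\varepsilon\leq\varepsilon_0$, $K\geq1$ and $d\geq C$. Put $\Gamma=(Kd)^C$ and let $e^{-cd^2}\leq\sigma\leq\Gamma^{-2}$. If $\langle u(0),hu(0)\rangle<\infty$ and $\inf_\theta\|u(0)-U_\theta\|_A\leq\sigma$, then the solution of Eq. (15) exists and satisfies*

$$\inf_\theta\|u(t)-U_\theta\|_A\leq\Gamma\sigma\qquad\text{for }|t|\leq(\Gamma^2\sigma)^{-1}.$$

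The proof is in Appendix B. No symmetry is imposed on the perturbation.

Given any $\lambda\geq\kappa_0$ and $\tau\geq1$, take $K=\lceil\lambda/\kappa_0\rceil$, $\kappa=\lambda/K$ and $\sigma=e^{-cd^2}$, with $d^2$ a large multiple of $\ln(2+\lambda\tau)$. The array then survives for $|t|\leq\tau$. Its angular momentum per particle is at most $C\lambda\ln(2+\lambda\tau)$.

### C. Many-body states at fixed $L/N$

**Corollary 2.** *There are constants $B,C$, depending only on $f$, with the following property. Fix $0<\varepsilon\leq\varepsilon_0$, $\lambda\geq\kappa_0$ and $\tau\geq1$, and let $g=\lambda/N$. For all sufficiently large $N$, every block $(L,M)$ with*

$$L/N\geq C\lambda\ln(2+\lambda\tau)$$

*contains a state with $\langle H\rangle\leq L+BN$ and $\langle W\rangle_t\leq BN$ for all $|t|\leq\tau$.*

*Proof.* Choose $K,\kappa,d$ as above, and start from the product state $(U_0/\sqrt K)^{\otimes N}$. We use the mean-field theorem for bounded pair potentials [16]. It states that every reduced density matrix of fixed order of the evolved product state converges in trace norm to that of the Hartree evolution. The convergence is uniform on bounded time intervals.

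Applied up to fourth order, it shows that $W/N$ converges in mean square to the Hartree attraction energy per particle. By Theorem 3, that energy is at most $\kappa\|u(t)\|_4^4/2K\leq b_0$, with $b_0$ independent of $\lambda$, $\tau$ and $\varepsilon$. Hence $F(t)=\langle(W/N-b_0)_+\rangle_t$ tends to zero uniformly for $|t|\leq\tau$.

Decompose the initial state as in Eq. (5). The terms evolve independently, and $F$ is the weighted mean of their values $F_\alpha$. Consider the three nonnegative quantities

$$\int_{-\tau}^{\tau}F_\alpha\,dt,\qquad J,\qquad\langle H_{0,int}\rangle_\alpha-J .$$

Their means are at most $o(1)$, $\langle H_0\rangle\leq N(Kd^2/2+2)$, and $\langle H_0-L_z\rangle\leq2N$, respectively. Selection gives a term with

$$\int_{-\tau}^{\tau}F_\alpha\,dt=o(1),\qquad J\leq2NKd^2,\qquad\langle H_{int}\rangle_\alpha\leq J+6N.$$

By energy conservation, the kinetic energy of this term stays $O(N)$. The gradient of $W/N$ in configuration space is at most $\lambda\|\nabla w\|_\infty/\sqrt N$. The continuity equation then shows that $F_\alpha$ is Lipschitz in $t$, uniformly in $N$. Therefore $\sup_{|t|\leq\tau}F_\alpha\to0$.

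Recoupling to any $L\geq J$ gives the claim with $B=\max(7,b_0+1)$. $\blacksquare$

Let $\lambda_{max}(\ell,\tau)$ be the supremum of the couplings for which such states exist, for all large $N$, with $L=\lceil\ell N\rceil$. For $\ell\geq C\ln(2\tau)$, Corollary 2 and Theorem 2 give

$$c\,\frac{\ell}{\ln(\ell\tau)}\ \leq\ \lambda_{max}(\ell,\tau)\ \leq\ C\,\ell.\tag{16}$$

## V. Summary and conclusions

We have shown that fragmented states of definite angular momentum can hold an arbitrarily overcritical number of attractive bosons for exponentially long times. The result holds for the exact evolution, with no orbital truncation, and covers every block $(L,M)$. Near the ideal yrast line, the attainable ratio $N/N_{cr}$ is proportional to $L/N$ up to a logarithm.

This establishes the stabilization proposed in Ref. [7], with one necessary change: the long-lived states are not the lowest states of their blocks. A cluster of size $\varepsilon$ whose center of mass carries the angular momentum has energy at most $L+N(C\varepsilon^{-2}-c\lambda\varepsilon^{-3})$. For small $\varepsilon$, the true lowest state of every block is therefore collapsed.

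The results have limits. The constants are not optimized, so we neither confirm nor exclude the particular states with $L\leq N\leq120$ computed in Ref. [7]. The MB statements require $N_{cr}\varepsilon^3$ to be large, and they ignore inelastic losses. Whether the logarithm in Eq. (16) can be removed remains open.

## Appendix A: Metastability of a single fragment

We prove Lemma 2. Here $H$, $W$, $X$ and $P$ refer to $n$ particles. Note that $gw(0)\leq1$ when $n\varepsilon^3$ is large.

### 1. The capped Hamiltonian

Since $\kappa<\lambda_{cr}$ and $q$ is continuous, there are $0<p_0<p_1$, a small $\eta>0$, and a normalized $u_0$ with $\|u_0\|_4^4>p_0$ such that

$$4\Delta:=q(p_1-2\eta)-\langle u_0,hu_0\rangle-\tfrac\kappa2(p_1-p_0)>0.\tag{A1}$$

Put $b=\kappa p_1/2$. Let $W_*$ be the value of $W$ at $P=p_1$. For large $n\varepsilon^3$ we have $0<W_*\leq bn$. Define

$$\tilde H=H_0-\min(W,W_*)=H_0-\frac{gn^2}2\min(P,p_1)+\frac{gn}2w(0).$$

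Let $\Phi$ be the ground state of $\tilde H$ on all of $L^2(\mathbb R^{3n})$, with energy $E_n\leq3n/2$. It is unique and positive, hence bosonic and rotation invariant.

In the trial state $u_0^{\otimes n}$, the random function $X$ has mean $f_\varepsilon*|u_0|^2$ and variance at most $w(0)/n$. Moreover $f_\varepsilon*|u_0|^2\to|u_0|^2$ in $L^2$ as $\varepsilon\to0$. For small $\varepsilon$ and large $n\varepsilon^3$, we thus have $P\geq p_0$ with probability as close to one as we wish. Hence

$$E_n-\frac{gn}2w(0)\leq n\Big(\langle u_0,hu_0\rangle-\frac{gn}2p_0+\Delta\Big).\tag{A2}$$

### 2. The barrier

Let $\Psi$ be a normalized bosonic state supported in $\{P\geq p_1-\eta\}$. Write $\mathbb E$ for the average with respect to $|\Psi|^2$. Let $y$ denote the positions of the first $m=\lfloor n/2\rfloor$ particles. Let $X'$ and $X''$ be the smeared densities of these particles and of the remaining ones, each normalized to one.

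By symmetry, each group is a sample without replacement from the whole configuration. Therefore

$$\mathbb E\|X'-X\|^2\leq w(0)/m,\qquad\mathbb E\|X''-X\|^2\leq w(0)/m.$$

Let $\rho_y$ be the conditional density of the last particle given $y$. Then $f_\varepsilon*\rho_y-X'=\mathbb E[X''-X'\,|\,y]$. The Jensen and triangle inequalities give

$$\mathbb E\|f_\varepsilon*\rho_y-X\|^2\leq9w(0)/m.$$

Since $\|X\|^2\geq p_1-\eta$, Chebyshev's inequality shows that

$$\|\rho_y\|^2\geq\|f_\varepsilon*\rho_y\|^2\geq p_1-2\eta$$

except with probability $C/(n\varepsilon^3)$.

The Hoffmann-Ostenhof inequality [17] bounds the kinetic energy of a particle from below by that of the square root of its density. Applying it at fixed $y$, we find for large $n\varepsilon^3$

$$\langle H_0\rangle=n\langle h_n\rangle\geq n\,\mathbb E\langle\sqrt{\rho_y},h\sqrt{\rho_y}\rangle\geq n\big(q(p_1-2\eta)-\Delta\big).$$

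Together with Eqs. (A1) and (A2) and $gn\leq\kappa$, this gives

$$\langle\Psi,(\tilde H-E_n)\Psi\rangle\geq2\Delta n.\tag{A3}$$

### 3. Tunneling

For every bounded, real, Lipschitz function $\xi$,

$$\langle\xi\Phi,(\tilde H-E_n)\xi\Phi\rangle=\tfrac12\|\Phi\nabla\xi\|^2.\tag{A4}$$

Since $\nabla_jP=(2/n)(\nabla f_\varepsilon*X)(\mathbf r_j)$, we have $|\nabla P|^2\leq C_1/(n\varepsilon^5)$ on $\{P\leq p_1\}$, where $C_1=4p_1\|\nabla f\|^2$. Choose

$$\xi=\exp\big[s\min\{(P-p_1+\eta)_+,\eta\}\big]-1,\qquad s^2=\Delta n^2\varepsilon^5/C_1 .$$

Equations (A3) and (A4) yield

$$2\Delta n\|\xi\Phi\|^2\leq\tfrac12\Delta n\|(\xi+1)\Phi\|^2\leq\Delta n\big(\|\xi\Phi\|^2+1\big).$$

Thus $\|\xi\Phi\|\leq1$, and

$$\|\mathbf 1(P\geq p_1)\Phi\|\leq(e^{s\eta}-1)^{-1}\leq Ce^{-cn\varepsilon^{5/2}}.$$

Finally, $(H-E_n)\Phi=-(W-W_*)_+\Phi$ and $W\leq n^2$. The factor $n^2$ is absorbed by decreasing $c$, because $n\varepsilon^{5/2}\geq n^{1/6}$. This proves Eq. (10).

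### 4. Spatial decay

Let $W'$ be the attraction among particles $2,\dots,n$, and let $\tilde H'=\sum_{j\geq2}h_j-\min(W',W_*)$. Then

$$0\leq\min(W,W_*)-\min(W',W_*)\leq V:=g\,\mathbf 1(W'<W_*)\sum_{j\geq2}w(\mathbf r_1-\mathbf r_j).$$

The left inequality gives $E_n\leq3/2+\inf\operatorname{spec}\tilde H'$. Where $W'<W_*$, Young's inequality gives

$$\int V^2\,d\mathbf r_1\leq g^2\big[2W'/g+(n-1)w(0)\big]\leq\kappa^2p_1 .$$

By the Sobolev inequality, $V\leq-\frac14\nabla_1^2+C$, uniformly in $n$, $\varepsilon$ and the other positions. Consequently

$$\tilde H-E_n\geq-\tfrac14\nabla_1^2+\tfrac12r_1^2-C .$$

Insert $\xi=\exp\min(r_1^2/4,S)$ into Eq. (A4). Since $|\nabla\xi|^2\leq r_1^2\xi^2/4$, we obtain

$$\tfrac14\|\nabla_1(\xi\Phi)\|^2+\tfrac38\|r_1\xi\Phi\|^2\leq C\|\xi\Phi\|^2 .$$

Outside a fixed ball, the right side is absorbed by the second term on the left. Inside that ball, $\xi$ is bounded. Letting $S\to\infty$ proves Eq. (11). $\blacksquare$

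## Appendix B: Stability of the rotating array

We prove Theorem 3. In this appendix, $o(1)$ denotes a quantity that is small when $\kappa$, $\varepsilon$ and $1/d$ are small, uniformly in $K$. The symbol $\Gamma_1$ denotes a factor bounded by a fixed power of $Kd$, which may change from line to line. We write $D(\rho,\rho')=\int(w*\rho)\rho'$, and use $\|v\|_4\leq C\|v\|_A$, which follows from the diamagnetic and Sobolev inequalities.

### 1. Expansion of the energy

The lowest eigenspace of $A$, with eigenvalue $3/2$, has the basis

$$e_m=(\pi^{3/2}m!)^{-1/2}(x+iy)^me^{-r^2/2},\qquad m\geq0.$$

On its orthogonal complement, $A\geq5/2$. Put $p_G=\int e_0^4=(2\pi)^{-3/2}$.

Since $\|(w*u^2)u\|\leq\|u\|_6^3$ for all $\varepsilon$, the contraction principle produces $\phi$ for small $\kappa$, with

$$\|h^{1/2}(\phi-e_0)\|\leq C\kappa,\qquad\mu=\tfrac32-\kappa\,(p_G+o(1)).$$

The argument of Appendix A.4 gives the bound (11) for $\phi$. Hence $\phi_c$ solves the stationary equation up to an error of norm $Ce^{-cd^2}$.

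The functional

$$\mathcal F(u)=\langle u,(A-\mu)u\rangle-\tfrac\kappa2D(|u|^2,|u|^2)$$

is conserved. The fragments of $U=U_\theta$ do not interact, so $\mathcal F_*=\mathcal F(U_\theta)$ is independent of $\theta$. For $u=U+v$ with $\|v\|_A\leq1$,

$$|\mathcal F(u)-\mathcal F_*-Q(v)|\leq\Gamma_1\big(\sigma\|v\|_A+\|v\|_A^3\big),\tag{B1}$$

where

$$Q(v)=\langle v,(A-\mu)v\rangle-\kappa D(|U|^2,|v|^2)-2\kappa D(\operatorname{Re}\bar Uv,\operatorname{Re}\bar Uv).$$

The Schwarz inequality gives $0\leq D(\operatorname{Re}\bar Uv,\operatorname{Re}\bar Uv)\leq D(|U|^2,|v|^2)$. Therefore

$$\langle v,(A-\mu-3\kappa\,w*|U|^2)v\rangle\leq Q(v)\leq\|v\|_A^2.\tag{B2}$$

### 2. Coercivity

Let $\Pi_m$ project onto $e_m$, and let $\Pi=\sum_m\Pi_m$. A Gaussian integral gives

$$\Pi e_0^2\Pi=p_G\sum_m2^{-m}\Pi_m\leq p_G\big(\tfrac14\Pi+\Pi_0+\Pi_1\big).$$

From $|v|^2\leq\frac76|\Pi v|^2+7|\Pi^\perp v|^2$ we get $3e_0^2\leq\frac72\Pi e_0^2\Pi+21\,\Pi^\perp$. Also $\|w*\phi_c^2-e_0^2\|=o(1)$. Combining these facts,

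$$
\begin{aligned}
A-\mu-3\kappa\,w*\phi_c^2&\geq\big(A-\tfrac32-21\kappa\big)\Pi^\perp+\tfrac18\kappa p_G\Pi-\tfrac72\kappa p_G(\Pi_0+\Pi_1)-\kappa\,o(1)A\\
&\geq\kappa\,[\,cA-C(\Pi_0+\Pi_1)\,],
\end{aligned}\tag{B3}
$$

with absolute constants $c,C$. Likewise $A-\mu\geq c\kappa A$.

Choose a smooth partition $\zeta_\infty^2+\sum_k\zeta_k^2=1$, with squared gradients summing to at most $C/d^2$. Here $\zeta_k$ is radial about $\mathbf a_k$, equals one within distance $d/3$, and vanishes beyond $d/2$.

Apply the IMS localization formula to the left side of Eq. (B2), and use the magnetic translate of Eq. (B3) in each ball. For $d^{-2}\ll\kappa_0$, this gives

$$Q(v)\geq\kappa\Big[c\|v\|_A^2-C\sum_k\sum_{m=0,1}|\langle\zeta_kT_{\mathbf a_k}e_m,v\rangle|^2\Big].\tag{B4}$$

### 3. Local masses and guiding centers

Let $\mathbf G$ consist of the two planar components of $\mathbf p+\mathbf e_z\times\mathbf r$, and put $\mathbf G_k=\mathbf G-2\mathbf e_z\times\mathbf a_k$. These operators commute with $A$ and satisfy

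$$\mathbf G_kT_{\mathbf a_k}=T_{\mathbf a_k}\mathbf G,\qquad G_xe_0=ie_1,\qquad G_ye_0=e_1.$$

Define

$$m_k=\int\zeta_k|u|^2-1,\qquad\mathbf g_k=\operatorname{Re}\langle u,\zeta_k\mathbf G_ku\rangle,\qquad Y=\sum_k\big(m_k^2+|\mathbf g_k|^2\big).$$

Choose $\theta_k=\arg\langle T_{\mathbf a_k}\phi_c,u\rangle$, which is continuous in time while $v$ is small. With $\phi_k=e^{i\theta_k}T_{\mathbf a_k}\phi_c$, we have

$$\operatorname{Im}\langle\phi_k,v\rangle=0,\qquad m_k=2\operatorname{Re}\langle\phi_k,v\rangle+O(\|v\|^2),\qquad\mathbf g_k=2\operatorname{Re}\langle\mathbf G_k\phi_k,v\rangle+O(d\|v\|_A^2).$$

The functions $\phi_k$, $G_{k,x}\phi_k$ and $G_{k,y}\phi_k$ differ by $o(1)$ in $L^2$ from $e^{i\theta_k}\zeta_kT_{\mathbf a_k}$ applied to $e_0$, $ie_1$ and $e_1$, respectively. For different $k$, these differences are supported in disjoint balls. The double sum in Eq. (B4) is therefore at most

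$$CY+o(1)\|v\|^2+\Gamma_1\|v\|_A^4.$$

Initially, $\|v\|_A\leq\Gamma_1\sigma$ and $Y\leq\Gamma_1\sigma^2$. By Eqs. (B1) and (B2), also $\mathcal F(u)-\mathcal F_*\leq\Gamma_1\sigma^2$. Conservation of $\mathcal F$ and Eqs. (B1) and (B4) now imply

$$\|v(t)\|_A^2\leq\Gamma_1\big(\sigma^2+Y(t)\big)\qquad\text{as long as }\|v\|_A\leq1/\Gamma_1.\tag{B5}$$

### 4. Slow drift

Put $\boldsymbol\pi=\mathbf p-\mathbf e_z\times\mathbf r$ and $I_k=i[A,\zeta_k]=\nabla\zeta_k\cdot\boldsymbol\pi-\frac i2\nabla^2\zeta_k$. The local conservation laws for Eq. (15) read

$$\dot m_k=\langle u,I_ku\rangle,$$

$$\dot{\mathbf g}_k=\operatorname{Re}\langle I_ku,\mathbf G_ku\rangle+\frac\kappa2\iint[\zeta_k(\mathbf r)-\zeta_k(\mathbf r')]\,\nabla_\perp w(\mathbf r-\mathbf r')\,|u(\mathbf r)|^2|u(\mathbf r')|^2 .$$

For $\varepsilon=0$, the last term is $-\frac\kappa2\int|u|^4\nabla_\perp\zeta_k$.

Every term is supported within distance $\varepsilon$ of the shell $d/3\leq|\mathbf r-\mathbf a_k|\leq d/2$. There $U=0$, so $u=v$. Moreover $\mathbf G_k$ is the planar part of $\boldsymbol\pi+2\mathbf e_z\times(\mathbf r-\mathbf a_k)$, and $\int r|\nabla w|$ is independent of $\varepsilon$. For $\|v\|_A\leq1$ it follows that

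$$|\dot m_k|+|\dot{\mathbf g}_k|\leq Cd\|v\|_A^2.$$

Integrating and using Eq. (B5), we obtain

$$\|v(t)\|_A\leq\Gamma_1\Big(\sigma+\Big|\int_0^t\|v(s)\|_A^2\,ds\Big|\Big)\qquad\text{as long as }\|v\|_A\leq1/\Gamma_1.$$

Take $\Gamma\geq2\Gamma_1$. Suppose $\|v\|_A\leq\Gamma\sigma$ up to a time $|t|<(\Gamma^2\sigma)^{-1}$. Then the integral is smaller than $\sigma$, so $\|v(t)\|_A<\Gamma\sigma$. By continuity, the bound holds on the whole interval.

It remains to check that the solution exists there. Equation (15) is locally well posed in the form domain of $h$, and a solution continues as long as $\langle u,hu\rangle$ stays bounded [18]. Our bound controls $\|u\|_4$. Conservation of the laboratory-frame energy then controls $\langle u,hu\rangle$. $\blacksquare$
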